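\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}[lemma]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A maximal form of the improved Hardy inequality]{A maximal form of the improved discrete Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the discrete Hardy inequality of Keller, Pinchover and Pogorzelski is the part $m=0$ of the stronger inequality
\[
\sum_{n=1}^\infty\big(\ph(n)-\ph(n-1)\big)^2\ge\sum_{n=1}^\infty\max_{0\le m<n}W(m,n)\big(\ph(n)-\ph(m)\big)^2 .
\]
The kernel $W$ is explicit, exceeds $1/(4(n-m)^2)$, and cannot be increased at any pair $(m,n)$. We prove such inequalities, with explicit optimal kernels and the classical constants, for all exponents $1<p<\infty$ and for differences of every real order $\alpha\ge1$. For $0<\alpha<1$ the classical constant is lost, and we find the constant that replaces it.
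\end{abstract}

\maketitle

In 1930 Hardy and Littlewood \cite{HL} discovered that Hardy's inequality for sequences has a stronger form with the same constant. To state both, let $1<p<\infty$ and $q=p/(p-1)$. We write $C_c(\N)$ for the real functions of finite support on $\N=\{1,2,\ldots\}$, extend them by zero to $n\le0$, and put $\nabla\ph(n)=\ph(n)-\ph(n-1)$. Hardy's inequality reads
\begin{equation}\label{eq:H}
\sum_{n=1}^\infty|\nabla\ph(n)|^p\ge\sum_{n=1}^\infty\frac{|\ph(n)|^p}{(qn)^p},\qquad \ph\in C_c(\N).
\end{equation}
The maximal theorem of \cite{HL} allows each $n$ to choose its own base point in place of the origin:
\begin{equation}\label{eq:HL}
\sum_{n=1}^\infty|\nabla\ph(n)|^p\ge\sum_{n=1}^\infty\max_{0\le m<n}\frac{|\ph(n)-\ph(m)|^p}{(q(n-m))^p}.
\end{equation}

An improvement of another kind is due to Keller, Pinchover and Pogorzelski \cite{KPP}. For $p=2$ they replaced $1/(4n^2)$ in \eqref{eq:H} by the larger weight
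\[
w(n)=2-\sqrt{1-1/n}-\sqrt{1+1/n},
\]
which admits no further pointwise increase \cite{KPP2,KS}. Fischer, Keller and Pogorzelski \cite{FKP} extended the inequality to all $p$, with the weight
\[
w_p(n)=\big(1-(1-1/n)^{1/q}\big)^{p-1}-\big((1+1/n)^{1/q}-1\big)^{p-1}.
\]
For differences of higher order, improved weights were found in \cite{GKS,HY}. \v{S}tampach and Waclawek then constructed optimal ones for all integer orders and all $p$ \cite{SW1,SW2}, and for fractional orders when $p=2$ \cite{SW3}. All these results keep the base point at the origin. So do the inequalities of \cite{FLW,RS}, which have the classical constant and a supremum over the other endpoint.

This note shows that one can have an optimal weight and a free base point at the same time. A \emph{kernel} is a non-negative function of the integer pairs $0\le m<n$. If an inequality holds with a kernel $V$, we call $V$ \emph{optimal} when the inequality fails for every kernel $\widetilde V\ge V$ other than $V$.

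\begin{theorem}\label{thm:first}
Let $t_0=0$ and $t_n=\big((1+1/n)^{1/q}-1\big)^{-1}$ for $n\ge1$, and set
\begin{equation}\label{eq:W}
W(m,n)=\frac1{(1+t_{n-1}-t_m)^{p-1}}-\frac1{(t_n-t_m)^{p-1}}.
\end{equation}
Then every $\ph\in C_c(\N)$ satisfies
\begin{equation}\label{eq:first}
\sum_{n=1}^\infty|\nabla\ph(n)|^p\ge\sum_{n=1}^\infty\max_{0\le m<n}W(m,n)\,|\ph(n)-\ph(m)|^p .
\end{equation}
The kernel $W$ is optimal, and
\[
W(0,n)=w_p(n),\qquad W(m,n)>\frac1{(q(n-m))^p}\qquad(0\le m<n).
\]
\end{theorem}

\begin{rem}
For $p=2$ we have $t_n=n+\sqrt{n(n+1)}$, and keeping only $m=0$ in \eqref{eq:first} gives the theorem of \cite{KPP}. Combining \cite{KPP} with the rearrangement argument of \cite{HL} would give the kernel $n^2w(n)/(n-m)^2$. For fixed $k=n-m$ and $m\to\infty$, that kernel falls back to the classical value $1/(4k^2)$, whereas $W(m,n)\to1/(2k(2k-1))$. The natural guess $w(n-m)$ is false, see Remark~\ref{rem:false}.
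\end{rem}

We turn to differences of real order $\alpha>0$. Throughout, $\beta=1/q$ and
\begin{gather*}
c_i=\frac{\Gamma(i+\alpha)}{\Gamma(\alpha)\,i!},\qquad
s_k=\sum_{i=0}^{k-1}c_i=\frac{\Gamma(k+\alpha)}{\Gamma(\alpha+1)\Gamma(k)},\qquad
\kappa_\alpha=\frac{\Gamma(\alpha+\beta)}{\Gamma(\beta)\Gamma(\alpha+1)},\\
\nabla^\alpha\ph(n)=\sum_{i\ge0}(-1)^i\binom\alpha i\ph(n-i),\qquad
R_m\ph(n)=\sum_{j=m+1}^nc_{n-j}\nabla^\alpha\ph(j).
\end{gather*}
The $c_i$ are the Taylor coefficients of $(1-z)^{-\alpha}$, so $R_0\ph=\ph$. For integer $\alpha$, the function $R_m\ph$ is the remainder in the discrete Taylor formula at $m$. It equals $\ph(n)-\ph(m)$ for $\alpha=1$ and $\ph(n)-\ph(m)-(n-m)\nabla\ph(m)$ for $\alpha=2$.

The classical inequality of order $\alpha$ says that the Ces\`aro mean of that order has norm $1/\kappa_\alpha$ on $\ell^p$, see \cite{H}. In other words,
\[
\sum_{n=1}^\infty|\nabla^\alpha\ph(n)|^p\ge\sum_{n=1}^\infty\rho_H(n)|\ph(n)|^p,\qquad \rho_H(n)=\Big(\frac{\kappa_\alpha}{s_n}\Big)^p,
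\]
with the best constant. For $\alpha=2,3,\ldots$ these are discrete inequalities of Rellich and Birman type. The corresponding maximal inequality is
\begin{equation}\label{eq:M}
\sum_{n=1}^\infty|\nabla^\alpha\ph(n)|^p\ge\sum_{n=1}^\infty\max_{0\le m<n}V(m,n)\,|R_m\ph(n)|^p,\qquad\ph\in C_c(\N).
\end{equation}

\begin{theorem}\label{thm:higher}
Let $\alpha\ge1$. For real $z\ge1$ and $k\in\N$ put
\[
a(z)=\Big(\frac{\Gamma(z)}{\Gamma(z+\beta)}\Big)^{\frac1{p-1}},\quad
u(k)=\sum_{j=1}^kc_{k-j}a(j),\quad
\rho(k)=\frac{\kappa_\alpha}{s_k}\Big(\frac{a(k+\alpha)}{u(k)}\Big)^{p-1}.
\]
Then \eqref{eq:M} holds with $V(m,n)=\rho(n-m)$, and this kernel is optimal. Moreover, $\rho>\rho_H$ on $\N$, and $\rho(k)/\rho_H(k)\to1$ as $k\to\infty$.
\end{theorem}

For example, if $p=\alpha=2$, then $\rho$ begins with $1/5,\,3/140$ and $\rho_H$ with $9/64,\,1/64$.

The range $\alpha\ge1$ cannot be enlarged. Indeed, $\kappa_\alpha$ is strictly decreasing in $\alpha$, because $\Gamma'/\Gamma$ is strictly increasing. Hence $\kappa_\alpha>\kappa_1=1/q$ for $\alpha<1$, and the next theorem rules out the classical constant.

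\begin{theorem}\label{thm:lower}
Let $0<\alpha<1$. Then \eqref{eq:M} holds with $V(m,n)=(qs_{n-m})^{-p}$. Conversely, if \eqref{eq:M} holds with a kernel of the form $v(n-m)$, then
\[
\limsup_{k\to\infty}s_k^p\,v(k)\le q^{-p}.
\]
\end{theorem}

Kernels that depend only on $n-m$ pass to dynamical systems. In particular, we obtain the following sharpening of Wiener's dominated ergodic theorem \cite{Wi}, whose usual form has the weight $(qk)^{-p}$.

\begin{cor}
Let $T$ be a measure preserving map of a $\sigma$-finite measure space $(Y,\mu)$, and let $\omega(k)=(qk-q+1)^{1-p}-(qk)^{1-p}$. Then $\omega(k)>(qk)^{-p}$ and
\[
\int_Y\sup_{k\ge1}\,\omega(k)\Big|\sum_{i=0}^{k-1}f\circ T^i\Big|^pd\mu\le\int_Y|f|^p\,d\mu,\qquad f\in L^p(\mu).
\]
For the shift on $\Z$, no value of $\omega$ can be increased.
\end{cor}

\begin{rem}
The proofs show that, in Theorems~\ref{thm:first} and \ref{thm:higher}, each single base point already carries a weight that cannot be increased. What is gained over \cite{KPP,FKP,SW1,SW2,SW3} is that the maximum over all base points can be taken inside the sum. We claim no novelty for $\omega$ as an ordinary Hardy weight; it comes from the ground state $\Gamma(n+\beta)/\Gamma(n)$, compare \cite{SW2,SW3}. We do not decide whether the particular weights of higher order in \cite{SW1,SW2,SW3} can replace $\rho$ in Theorem~\ref{thm:higher}. In Theorem~\ref{thm:lower} only the constant is claimed to be sharp.
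\end{rem}

We begin the proofs by taking $x=\nabla^\alpha\ph$ as the variable.

\begin{lemma}[Extension to $\ell^p$]\label{lem:ext}
Let $\alpha>0$. A kernel $V$ satisfies \eqref{eq:M} if and only if
\begin{equation}\label{eq:Mx}
\sum_{n=1}^\infty|x_n|^p\ge\sum_{n=1}^\infty\max_{0\le m<n}V(m,n)\Big|\sum_{j=m+1}^nc_{n-j}x_j\Big|^p,\qquad x\in\ell^p(\N).
\end{equation}
\end{lemma}

\begin{proof}
The coefficients $\binom\alpha i$ are absolutely summable. So $\nabla^\alpha$ is bounded on $\ell^p(\N)$, and $\nabla^\alpha\nabla^\gamma=\nabla^{\alpha+\gamma}$ for $\gamma>0$. In particular, \eqref{eq:Mx} implies \eqref{eq:M}.

The range of $\nabla$ is dense, since an element of $\ell^q$ that annihilates it is constant, hence zero. For an integer $N>\alpha$, the range of $\nabla^N$ is then dense too, and it lies in the range of $\nabla^\alpha$. Thus $\nabla^\alpha C_c(\N)$ is dense in $\ell^p(\N)$, and \eqref{eq:M} implies \eqref{eq:Mx} by Fatou's lemma.
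\end{proof}

Both Theorem~\ref{thm:first} and Theorem~\ref{thm:higher} rest on the following discrete relative of Riesz's rising sun lemma \cite{Ri}. Suppose that on day $n$ an amount $g_n$ of work arrives at a server, who can do at most $\xi_n$ on that day. The lemma says that no more work is done than arrives. The recursion in its proof is Lindley's \cite{Li}.

\begin{lemma}[Queue lemma]\label{lem:queue}
For non-negative sequences $(g_n)$ and $(\xi_n)$,
\[
\sum_{n=1}^\infty\max_{0\le m<n}\min\Big\{\xi_n,\Big(\sum_{j=m+1}^ng_j-\sum_{j=m+1}^{n-1}\xi_j\Big)_+\Big\}\le\sum_{n=1}^\infty g_n .
\]
\end{lemma}

\begin{proof}
Let $Q_0=0$ and $Q_n=(Q_{n-1}+g_n-\xi_n)_+$. Then $Q_{n-1}\ge\sum_{j=m+1}^{n-1}(g_j-\xi_j)$ for all $0\le m<n$. So the $n$th term on the left is at most
\[
\min\{\xi_n,Q_{n-1}+g_n\}=g_n+Q_{n-1}-Q_n .
\]
Sum over $n\le N$, use $Q_N\ge0$, and let $N\to\infty$.
\end{proof}

Optimality will follow by approximating a ground state, as is customary in criticality theory \cite{KPP2,KS,SW2}. The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

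\begin{lemma}[Criticality]\label{lem:crit}
Let $\alpha\ge1$, let $a(j)\asymp j^{-1/p}$ on $\N$, and put $u(k)=\sum_{j=1}^kc_{k-j}a(j)$. Suppose that $0\le v(k)=O(k^{-\alpha p})$ and
\begin{equation}\label{eq:EL}
\sum_{k=j}^\infty c_{k-j}\,v(k)\,u(k)^{p-1}=a(j)^{p-1},\qquad j\in\N .
\end{equation}
Let $V$ satisfy \eqref{eq:M}, and fix $m\ge0$. If $V(m,m+k)\ge v(k)$ for all $k\in\N$, then $V(m,m+k)=v(k)$ for all $k\in\N$.
\end{lemma}

\begin{proof}
We have $c_i\asymp(i+1)^{\alpha-1}$ and $u(k)\asymp k^{\alpha-1/p}$. Put $\mu_k=v(k)u(k)^p$, and consider the probability vectors $P_k(j)=c_{k-j}a(j)/u(k)$, $1\le j\le k$. Then
\[
\mu_k\le\frac Ck,\qquad P_k(j)\le\frac Ck\Big(\frac kj\Big)^{1/p},\qquad\sum_{k\ge j}\mu_kP_k(j)=a(j)^p .
\]
For $0<\eps\le\beta/(2p)$, apply \eqref{eq:Mx} to the sequence with $x_1=\dots=x_m=0$ and $x_{m+j}=a(j)j^{-\eps}$, keeping only the base point $m$. Writing $u_\eps(k)=\sum_{j\le k}c_{k-j}a(j)j^{-\eps}$ and $L=\log(k/j)\ge0$, we get
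\begin{multline*}
\sum_{k=1}^\infty\big(V(m,m+k)-v(k)\big)u_\eps(k)^p\\
\le\sum_{k=1}^\infty\mu_kk^{-p\eps}\bigg[\sum_{j=1}^kP_k(j)e^{p\eps L}-\Big(\sum_{j=1}^kP_k(j)e^{\eps L}\Big)^p\bigg].
\end{multline*}
The subtracted term in the bracket is at least $1+p\eps\sum_jP_k(j)L$. A comparison of power series gives $e^{p\eps L}-1-p\eps L\le(2p\eps/\beta)^2e^{\beta L/2}$. Since $1/p+\beta/2<1$, the sums $\sum_jP_k(j)(k/j)^{\beta/2}$ are bounded in $k$. Hence the bracket is $O(\eps^2)$ uniformly in $k$, and the right hand side is
\[
O\Big(\eps^2\sum_{k=1}^\infty k^{-1-p\eps}\Big)=O(\eps).
\]
The terms on the left are non-negative, and $u_\eps(k)\to u(k)>0$ as $\eps\to0$. The claim follows.
\end{proof}

A server with fixed capacities gives a whole family of inequalities of first order.

\begin{pro}\label{pro:t}
Let $(t_n)_{n\ge0}$ be any sequence with $t_0=0$ and $t_n-t_{n-1}\ge1$, and define $W$ by \eqref{eq:W}. Then \eqref{eq:first} holds. If $t_n-qn$ is bounded, then $W$ is optimal.
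\end{pro}

\begin{proof}
Put $\xi_n=t_n-t_{n-1}-1$. For $m<n$ write $L=1+t_{n-1}-t_m$ and $S=|\ph(n)-\ph(m)|$. Then
\begin{equation}\label{eq:Wint}
W(m,n)=(p-1)\int_L^{L+\xi_n}y^{-p}\,dy .
\end{equation}
For $\lambda>0$ let $g_j=(|\nabla\ph(j)|/\lambda-1)_+$. We have
\[
\sum_{j=m+1}^ng_j-\sum_{j=m+1}^{n-1}\xi_j\ge\frac S\lambda-L,
\]
so Lemma~\ref{lem:queue} yields
\[
\sum_{n=1}^\infty\max_{0\le m<n}\int_L^{L+\xi_n}\mathbf 1_{\{\lambda<S/y\}}\,dy\le\sum_{n=1}^\infty\Big(\frac{|\nabla\ph(n)|}\lambda-1\Big)_+ .
\]
Integrate against $p(p-1)\lambda^{p-1}d\lambda$ on $(0,\infty)$. The right hand side becomes $\sum_n|\nabla\ph(n)|^p$. For fixed $m$ and $n$, the integral on the left becomes $W(m,n)S^p$, by \eqref{eq:Wint}. A maximum of integrals is at most the integral of the maximum, and \eqref{eq:first} follows.

Now let $t_n-qn$ be bounded, and fix $m$. Put $\tau_k=t_{m+k}-t_m=qk+O(1)$ and $v(k)=W(m,m+k)$. By \eqref{eq:Wint}, $v(k)=O(k^{-p})$. Define $u(0)=0$, $u(1)=1$ and $u(k+1)=(1+1/\tau_k)u(k)$ for $k\ge1$, and let $a=\nabla u$. Then
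\[
a(k)=\frac{u(k)}{1+\tau_{k-1}},\qquad a(k+1)=\frac{u(k)}{\tau_k},
\]
so that $v(k)u(k)^{p-1}=a(k)^{p-1}-a(k+1)^{p-1}$. From $\log(1+1/\tau_k)=\beta/k+O(k^{-2})$ we get $u(k)\asymp k^\beta$ and $a(k)\asymp k^{-1/p}$. Hence \eqref{eq:EL} holds with $\alpha=1$ by telescoping. As $m$ was arbitrary, Lemma~\ref{lem:crit} shows that $W$ is optimal.
\end{proof}

\begin{rem}
Proposition~\ref{pro:t} strengthens \emph{every} inequality $\sum|\nabla\ph|^p\ge\sum v|\ph|^p$ on $C_c(\N)$ with $v>0$. To see this, let $\sigma_n$ be the infimum of $\sum_{j\le n}(|\nabla\ph(j)|^p-v(j)|\ph(j)|^p)$ subject to $\ph(n)=1$. Continue such a $\ph$ by $\ph(n+1)=1$ and then by an arbitrarily slow linear descent to zero. This shows that $\sigma_n\ge v(n+1)>0$. Put $t_0=0$ and $t_n=\sigma_n^{-1/(p-1)}$. Then $\sigma_1+v(1)=1$, and for $n\ge2$
\[
\sigma_n+v(n)=\min_{y\in\R}\big(\sigma_{n-1}|y|^p+|1-y|^p\big)=(1+t_{n-1})^{1-p}.
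\]
Thus $t_n>1+t_{n-1}$, and the kernel \eqref{eq:W} satisfies $W(0,n)=v(n)$.
\end{rem}

For higher orders we let the server work on randomly chosen days. Binomial probabilities enter here much as they do in Hardy's treatment of Hausdorff means \cite{H}. Given a sequence $y\ge0$, let $y^{m,n}_1\ge\dots\ge y^{m,n}_{n-m}$ be the numbers $y_{m+1},\ldots,y_n$ in decreasing order.

\begin{pro}\label{pro:random}
Let $\nu$ be a probability measure on $(0,1)$, and put
\[
\pi(k,j)=\binom{k-1}{j-1}\int_0^1\theta^j(1-\theta)^{k-j}\,d\nu(\theta),\qquad1\le j\le k .
\]
Then $\sum_{k\ge j}\pi(k,j)=1$ for all $j$, and every sequence $y\ge0$ satisfies
\[
\sum_{n=1}^\infty\max_{0\le m<n}\sum_{j=1}^{n-m}\pi(n-m,j)\,y^{m,n}_j\le\sum_{n=1}^\infty y_n .
\]
\end{pro}

\begin{proof}
Choose $\theta$ according to $\nu$. Given $\theta$, let $\xi_1,\xi_2,\ldots$ be independent, each equal to $1$ with probability $\theta$ and to $0$ otherwise. For every $m$, the number $\pi(k,j)$ is the probability that the $j$th one in $\xi_{m+1},\xi_{m+2},\ldots$ has index $m+k$. Almost surely there are infinitely many ones, which gives the first claim.

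Fix $\lambda>0$ and apply Lemma~\ref{lem:queue} with $g_j=\mathbf 1_{\{y_j>\lambda\}}$. For $m<n$ let $N=g_{m+1}+\dots+g_n$. The minimum in that lemma equals $1$ if $\xi_n=1$ and $\xi_{m+1}+\dots+\xi_n\le N$, and it equals $0$ otherwise. Its expectation is therefore
\[
\sum_{j=1}^N\pi(n-m,j)=\sum_{j=1}^{n-m}\pi(n-m,j)\,\mathbf 1_{\{y^{m,n}_j>\lambda\}} .
\]
Take expectations in Lemma~\ref{lem:queue} and integrate over $\lambda\in(0,\infty)$. Moving both integrations inside the maximum can only decrease the left hand side, and the second claim follows.
\end{proof}

The last tool is Calder\'on's transference principle \cite{Ca}. We include the short argument.

\begin{lemma}[Transference]\label{lem:trans}
Let $\alpha>0$, and suppose that \eqref{eq:M} holds with $V(m,n)=v(n-m)$. If $T$ preserves the $\sigma$-finite measure $\mu$ and $f\in L^p(\mu)$, then
\[
\int\sup_{k\ge1}\,v(k)\Big|\sum_{i=0}^{k-1}c_i\,f\circ T^i\Big|^pd\mu\le\int|f|^p\,d\mu .
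\]
\end{lemma}

\begin{proof}
Let $G_K$ be the integrand on the left with the supremum restricted to $k\le K$. For $N\ge K$, use \eqref{eq:Mx} with $x_j=f(T^{N-j}y)$ for $j\le N$ and $x_j=0$ for $j>N$. This gives
\[
\sum_{n=K}^NG_K(T^{N-n}y)\le\sum_{j=1}^N|f(T^{N-j}y)|^p .
\]
Hence $(N-K+1)\int G_K\,d\mu\le N\int|f|^p\,d\mu$. Let $N\to\infty$ and then $K\to\infty$.
\end{proof}

It remains to choose the sequence $(t_n)$ and the measure $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We have $1+t_{n-1}=(1-(1-1/n)^\beta)^{-1}$ for $n\ge1$, so $W(0,n)=w_p(n)$. Let $\delta_n=t_n-qn$. For $n\ge1$ and $h=\log(1+1/n)$,
\[
\delta_n=\frac1{e^{\beta h}-1}-\frac q{e^h-1}.
\]
The right hand side tends to $0$ as $h\to\infty$ and to $(q-1)/2$ as $h\to0$. Its derivative with respect to $h$ is
\[
-\frac\beta{4\sinh^2(\beta h/2)}+\frac1{4\beta\sinh^2(h/2)},
\]
which is negative because $\sinh(\beta h/2)<\beta\sinh(h/2)$. Therefore
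\[
0=\delta_0<\delta_1<\delta_2<\dots<(q-1)/2 .
\]
In particular $t_n-t_{n-1}>q$, and Proposition~\ref{pro:t} gives \eqref{eq:first} and the optimality of $W$.

Finally, let $k=n-m$. In \eqref{eq:Wint} we have $\xi_n>q-1$ and $L\le qk-(q-1)/2$. Strict convexity of $y^{-p}$ and the identity $(p-1)(q-1)=1$ give
\[
W(m,n)\ge(p-1)\int_{qk-(q-1)/2}^{qk+(q-1)/2}y^{-p}\,dy>(qk)^{-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Corollary]
For $t_n=qn$, the kernel \eqref{eq:W} is $\omega(n-m)$, and \eqref{eq:Wint} shows that $\omega(k)>(qk)^{-p}$. The inequality follows from Proposition~\ref{pro:t} and Lemma~\ref{lem:trans}. A larger weight for the shift $n\mapsto n-1$ on $\Z$, applied to $f=\nabla\ph$, would contradict the optimality in Proposition~\ref{pro:t}.
\end{proof}

\begin{rem}\label{rem:false}
For $p=2$, inequality \eqref{eq:first} fails with the kernel $w(n-m)$. Otherwise Lemma~\ref{lem:ext} would allow us to take $\ph(n)=n$ for $n\le N$ and $\ph(n)=N(n/N)^{2/5}$ for $n>N$. Choose $m=n-1$ for $n\le N$ and $m=0$ for $n>N$. Dividing by $N$ and letting $N\to\infty$, we would get $1+4/5\ge w(1)+5/4$. But $w(1)=2-\sqrt2>11/20$.
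\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
In Proposition~\ref{pro:random} take the beta distribution
\[
d\nu(\theta)=\frac{\Gamma(\alpha+\beta)}{\Gamma(\alpha)\Gamma(\beta)}\,\theta^{\beta-1}(1-\theta)^{\alpha-1}\,d\theta .
\]
Euler's beta integral gives
\begin{equation}\label{eq:pi}
\pi(k,j)=c_{k-j}\cdot\frac{\Gamma(\alpha+\beta)\Gamma(k)}{\Gamma(\beta)\Gamma(k+\alpha+\beta)}\cdot\frac{\Gamma(j+\beta)}{\Gamma(j)}
=c_{k-j}\,\frac{\rho(k)\,u(k)^{p-1}}{a(j)^{p-1}}.
\end{equation}
Let $x\in\ell^p(\N)$, $y_j=|x_j|^p$ and $k=n-m$. Since $\alpha\ge1$, the numbers $c_{k-j}$ are non-increasing in $j$. The rearrangement inequality and H\"older's inequality therefore give
\[
\Big|\sum_{j=1}^kc_{k-j}x_{m+j}\Big|^p\le\Big(\sum_{j=1}^kc_{k-j}\,(y^{m,n}_j)^{1/p}\Big)^p\le u(k)^{p-1}\sum_{j=1}^k\frac{c_{k-j}}{a(j)^{p-1}}\,y^{m,n}_j .
\]
By \eqref{eq:pi}, $\rho(k)$ times the right hand side equals $\sum_j\pi(k,j)y^{m,n}_j$. So Proposition~\ref{pro:random} proves \eqref{eq:Mx}, and hence \eqref{eq:M}, with $V(m,n)=\rho(n-m)$.

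To compare $\rho$ with $\rho_H$, put $b(z)=\Gamma(z-1/p)/\Gamma(z)$ and $r=a/b$ on $[1,\infty)$. Both $a(z)$ and $b(z)$ are asymptotic to $z^{-1/p}$, so $r(z)\to1$ as $z\to\infty$. The function $\psi=\Gamma'/\Gamma$ is strictly concave, and $z=\frac1p(z+\frac1q)+\frac1q(z-\frac1p)$. Hence
\[
(\log r)'(z)=q\Big[\psi(z)-\frac1p\,\psi\Big(z+\frac1q\Big)-\frac1q\,\psi\Big(z-\frac1p\Big)\Big]>0 .
\]
Comparing coefficients in $(1-z)^{-\alpha}(1-z)^{-\beta}=(1-z)^{-\alpha-\beta}$, we find
\[
B_k:=\sum_{j=1}^kc_{k-j}b(j)=\frac{\Gamma(\beta)\Gamma(k+\alpha-1/p)}{\Gamma(\alpha+\beta)\Gamma(k)}=\frac{s_k}{\kappa_\alpha}\,b(k+\alpha).
\]
It follows that
\[
\Big(\frac{\rho_H(k)}{\rho(k)}\Big)^{\frac1{p-1}}=\frac{\kappa_\alpha\,u(k)}{s_k\,a(k+\alpha)}=\sum_{j=1}^k\frac{c_{k-j}b(j)}{B_k}\cdot\frac{r(j)}{r(k+\alpha)} .
\]
This is an average of numbers smaller than $1$, so $\rho(k)>\rho_H(k)$. The average tends to $1$ as $k\to\infty$, because $r(z)\to1$ and the coefficient of each fixed $j$ is $O(k^{-\beta})$.

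In particular, $\rho(k)=O(k^{-\alpha p})$. By \eqref{eq:pi}, the identity $\sum_k\pi(k,j)=1$ is exactly \eqref{eq:EL} for $v=\rho$. Lemma~\ref{lem:crit}, applied to each $m$, proves optimality.
\end{proof}

For orders below one, we use the familiar idea that averages over widely separated scales imitate a martingale, together with the standard example for the sharpness of Doob's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Now the $c_i$ decrease from $c_0=1$. Summation by parts shows that $s_k^{-1}\sum_{i<k}c_ix_{n-i}$ is a convex combination of the means $J^{-1}\sum_{i<J}x_{n-i}$ with $1\le J\le k$. So the first assertion follows from \eqref{eq:HL} and Lemma~\ref{lem:ext}.

For the converse, let $0<C<\limsup_ks_k^pv(k)$; if there is no such $C$, we are done. Let $\T=\R/\Z$ and fix $N\in\N$. For $F\in C(\T^N)$ and $\eta\in\R^N$ put
\[
A^\eta_kF(y)=\frac1{s_k}\sum_{i=0}^{k-1}c_iF(y+i\eta).
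\]
Let $E_lF$ denote the integral of $F$ over its first $l$ variables. Suppose that $1,\eta_1,\ldots,\eta_l$ are rationally independent and that the other coordinates of $\eta$ vanish. Then $A_k^\eta F\to E_lF$ uniformly as $k\to\infty$. For characters this follows from $s_k\to\infty$ and the bound $|\sum_{i<k}c_i\zeta^i|\le2/|1-\zeta|$ for $|\zeta|=1$, $\zeta\ne1$. The general case follows by uniform approximation.

Given $F$ and $\eps>0$, choose $\eta_1,k_1,\eta_2,k_2,\ldots,\eta_N,k_N$ in this order, with $1,\eta_1,\ldots,\eta_N$ rationally independent. Take $k_l$ such that
\[
s_{k_l}^p\,v(k_l)>C,\qquad\big\|A_{k_l}^{(\eta_1,\ldots,\eta_l,0,\ldots,0)}F-E_lF\big\|_\infty<\eps .
\]
Take the later coordinates so small that the final vector $\eta$ satisfies $\|A^\eta_{k_l}F-E_lF\|_\infty<2\eps$. This is possible since $F$ is uniformly continuous. Apply Lemma~\ref{lem:trans} to the rotation by $\eta$, and let $\eps\to0$. We obtain
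\begin{equation}\label{eq:Doob}
C\int_{\T^N}\max_{1\le l\le N}|E_lF|^p\le\int_{\T^N}|F|^p .
\end{equation}
By density, this holds for all $F\in L^p(\T^N)$.

Let $0<\tau<1$, and let $D(y)\in\{0,\ldots,N\}$ be the largest $d$ such that the last $d$ coordinates of $y$ lie in $[0,\tau)$. Take $F=\tau^{-D/p}\,\mathbf 1_{\{D<N\}}$. For $1\le l\le N$, the set $\{D=N-l\}$ contributes $1-\tau$ to $\int F^p$, and on this set
\[
E_lF=F\cdot(1-\tau)\sum_{j=0}^{l-1}\tau^{j/q}.
\]
Thus \eqref{eq:Doob} gives
\[
\frac CN\sum_{l=1}^N\Big(\frac{(1-\tau)(1-\tau^{l/q})}{1-\tau^{1/q}}\Big)^p\le1 .
\]
Letting $N\to\infty$ and then $\tau\to1$, we conclude that $Cq^p\le1$.
\end{proof}

\end{document}
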